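# Potentials and Chern forms on moduli spaces for all cone angles and all boundary lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Takhtajan and Teo computed the Chern forms of the tautological line bundles and of the Liouville action on the Schottky space of surfaces with cusps. Their theorem was later extended to cone angles $2\pi/m$. We prove it in every genus for all real cone angles, including angles above $2\pi$, and for geodesic boundaries of all lengths. These cases form one real-analytic family, parametrized by the squared angles, and the Takhtajan–Zograf forms are the derivatives of the Weil–Petersson form in these parameters. We determine the signature of the Weil–Petersson form at every parameter and identify it with Goldman's form. In particular, the Fenchel–Nielsen form on the moduli space of bordered hyperbolic surfaces is Kähler for the complex structure given by infinite grafting.

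## 1. Introduction

### 1.1. Previous results

Let $\mathcal L_i$ be the cotangent line bundles on the Schottky space $\mathfrak S_{g,n}$ of $n$-pointed curves of genus $g\ge2$. Using the hyperbolic metric with cusps, Park, Takhtajan and Teo [PTT, Theorems 1 and 2] construct metrics $h_i$ on $\mathcal L_i$ and a regularized Liouville action $S$. They show that $S$ generates the accessory parameters and that
$$c_1(\mathcal L_i,h_i)=\tfrac43\,\omega_{\mathrm{TZ},i},\qquad c_1\Big(\bigotimes_i\mathcal L_i,\ e^{S/\pi}\Big)=\frac1{\pi^2}\,\omega_{\mathrm{WP}}. \tag{1.1}$$
Here WP stands for Weil–Petersson and TZ for Takhtajan–Zograf. The first identity goes back to Weng [We] and Wolpert [W2]. The case $n=0$ of the second is due to Zograf and Takhtajan [ZT].

The strongest further results known to me are the following.

* **Orbifolds.** Taghavi, Naseh and Allameh [TNA] extend (1.1) to cusps and cone angles $2\pi/m$, with $m$ an integer, using the elliptic TZ metrics of [TZ2]. See [PT] for quasi-Fuchsian groups.
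* **Real angles.** In genus zero, Takhtajan and Zograf [TZ1] prove the accessory parameter formula and obtain a Kähler potential for angles below $2\pi$. See also Menotti [Me]. In any genus, Schumacher and Trapani [ST] show that the WP metric is Kähler for angles below $2\pi$, and Mondello [Mo2] identifies it with Goldman's form in that range. For larger angles the WP integral diverges, and [Mo2] compares the two only where it converges.
* **Geodesic boundary.** Hadasz and Jaskólski [HJ] give an action generating the accessory parameters in genus zero. The action has been used in physics as a WP potential for bordered surfaces, with numerical tests [CHMN].

### 1.2. Definitions

Fix $g\ge0$ and $n\ge1$ with $d=3g-3+n>0$. Let $\mathcal T$ be the Teichmüller space of compact Riemann surfaces $X$ of genus $g$ with marked points $x=(x_1,\dots,x_n)$. We write $d^2z$ for Euclidean area. The Chern form of a metric $h$ is $\frac{\sqrt{-1}}{2\pi}\bar\partial\partial\log h$.

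**The local model.** For a real number $t$ put
$$\operatorname{sn}(\tau)=\frac{\sinh(\sqrt t\,\tau)}{\sqrt t},\qquad p=\frac{\operatorname{sn}'}{\operatorname{sn}},\qquad b=-2\log\operatorname{sn}.$$
The function $\operatorname{sn}$ is entire in $(t,\tau)$, and
$$b'=-2p,\qquad p'=t-p^2=-\operatorname{sn}^{-2}. \tag{1.2}$$
Let $\tau_*(t)=\infty$ for $t\ge0$ and $\tau_*(t)=\pi/(2\sqrt{-t})$ for $t<0$. Both $\operatorname{sn}$ and $p$ are positive on $(0,\tau_*)$. The metric
$$m_t=\frac{|d\zeta|^2}{|\zeta|^2\operatorname{sn}^2(\tau)},\qquad \zeta=e^{-\tau+\sqrt{-1}\theta},$$
has curvature $-1$. It has a cone point of angle $2\pi\sqrt t$ if $t>0$ and a cusp if $t=0$. If $t<0$, the circle $\tau=\tau_*$ is a geodesic of length $2\pi\sqrt{-t}$.

**Global metrics.** Now let $t=(t_1,\dots,t_n)\in\mathbb R^n$ and $\alpha_i=\sqrt{\max(t_i,0)}$. A conformal metric $e^\varphi|dz|^2$ on $(X,x)$ is a *$t$-metric* if there are disjoint closed coordinate discs
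$$D_i=\{|\zeta_i|\le e^{-\tau_i}\},\qquad \zeta_i(x_i)=0,\qquad 0<\tau_i<\tau_*(t_i),$$
such that the metric equals $\zeta_i^*m_{t_i}$ on a neighbourhood of $D_i$ and is smooth of curvature $-1$ on $Y=X\setminus\bigcup_i\operatorname{int}D_i$. Near $x_i$, the functions $\operatorname{sn},p,b$ always have parameter $t_i$.

For $t_i<0$, this describes a hyperbolic surface with a half-infinite cylinder attached conformally along a boundary geodesic. Inside that cylinder $e^\varphi$ is infinite on some circles, but $e^{-\varphi}$ is smooth and nonnegative on all of $X\setminus x$.

Let $\mathcal U\subset\mathcal T\times\mathbb R^n$ be the set where a $t$-metric exists. It is known to contain the whole slice $\mathcal T\times\{t\}$ in two cases.

* **(E1)** All $t_i\ge0$ and $\sum\alpha_i<2g-2+n$. This is the existence theorem for hyperbolic metrics with prescribed cone angles and cusps [He], with the local normal form [FSX].
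* **(E2)** All $t_i\le0$. For every $L\in[0,\infty)^n$, attaching half-infinite cylinders (*infinite grafting*) is a homeomorphism $\mathcal T(L)\to\mathcal T$ [Mo1, Theorem 5.4]. Here $\mathcal T(L)$ is the Teichmüller space of hyperbolic surfaces with boundary lengths $L_i$, and $t_i=-(L_i/2\pi)^2$.

**The WP form.** The cotangent space of $\mathcal T$ is $Q=H^0(X,K_X^2(x_1+\dots+x_n))$. We write $\langle q,v\rangle$ for its pairing with tangent vectors. Expand $q=\sum_{j\ge1}q_{ij}\zeta_i^{j-2}d\zeta_i^2$ and put
$$Q_t=\{q\in Q:\ q_{ij}=0\text{ whenever }j=\alpha_i\}.$$
Thus $Q_t=Q$ off the *walls*, where some $\alpha_i$ is a positive integer. On $Q_t$ define
$$G(r,q)=\operatorname{f.p.}\int_X r\bar q\,e^{-\varphi}\,d^2z .$$
The finite part f.p. means that we remove the discs $|\zeta_i|<\epsilon$, discard the terms $\epsilon^{-c}(\log\epsilon)^k$ with $c>0$, and let $\epsilon\to0$. When all $t_i<1$, every such integral below is an ordinary convergent integral.

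We will show that $G$ is nondegenerate. So each $v\in T^{1,0}\mathcal T$ determines $q_v\in Q_t$ by $G(r,q_v)=\langle r,v\rangle$ for all $r\in Q_t$. Set
$$\langle v,v'\rangle_{\mathrm{WP}}=G(q_{v'},q_v),\qquad \omega_t=\frac{\sqrt{-1}}2\sum_{k,l}\langle\partial_{s_k},\partial_{s_l}\rangle_{\mathrm{WP}}\,ds_k\wedge d\bar s_l ,$$
where the $s_k$ are holomorphic coordinates on $\mathcal T$.

**The TZ forms.** Off the walls, set
$$E_i=-\frac3{4\pi^2}\frac{\partial\varphi}{\partial t_i},\qquad \langle v,v'\rangle_{\mathrm{TZ},i}=\operatorname{f.p.}\int_XE_i\,q_{v'}\bar q_v\,e^{-\varphi}\,d^2z,$$
and let $\omega_{t,i}$ be the associated $(1,1)$-form. Lemma 7 identifies $E_i$ with the Eisenstein series at a cusp and with a multiple of the Green function at a cone point. So these forms extend the cuspidal and elliptic TZ forms.

**Schottky coordinates.** Write $X=\Sigma\backslash\Omega$, with $\Sigma$ a normalized Schottky group and $w$ the coordinate on $\Omega$. For $g=1$ this means $X=\mathbb C^*/\lambda^{\mathbb Z}$ with $|\lambda|<1$ and $x_1=1$. For $g=0$ it means $X=\mathbb P^1$ with three marked points fixed, using the coordinate $1/w$ at infinity. Choose lifts $w_i$ of the $x_i$ and put
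$$h_i=\Big|\frac{dw}{d\zeta_i}(x_i)\Big|^2 .$$
This is the metric on $\mathcal L_i$ in which $d\zeta_i$ has norm one.

Formula (3.4) below defines an action $\mathscr S$ that depends only on $t$ and the point of $\mathfrak S_{g,n}$. Put
$$S=\mathscr S+\pi\sum_i(1-t_i)\log h_i .$$
Then $e^{S/\pi}$ is a metric on the $\mathbb R$-line bundle $\bigotimes_i\mathcal L_i^{1-t_i}$. For $t=0$ and $g\ge2$, these are exactly the objects of [PTT].

### 1.3. The result

**Theorem.** *The $t$-metric is unique, $\mathcal U$ is open, and the following statements hold on $\mathcal U$. In particular, they hold on all of $\mathcal T$ in cases (E1) and (E2).*

**(a)** *The functions $h_i$, $S$, $\mathscr S$ are real-analytic jointly in the moduli and in $t$. If $\Theta$ is the $(1,0)$-form of accessory parameters defined in (3.2), then*
$$\partial S=2\Theta,\qquad \frac{\partial S}{\partial t_i}=-\pi\log h_i .$$

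**(b)** *The forms $\omega_{t,i}$ extend real-analytically across the walls, and*
$$c_1\Big(\bigotimes_i\mathcal L_i^{1-t_i},\ e^{S/\pi}\Big)=\frac{\omega_t}{\pi^2},\qquad c_1(\mathcal L_i,h_i)=\frac43\,\omega_{t,i}=-\frac1{\pi^2}\frac{\partial\omega_t}{\partial t_i}.$$
*Consequently*
$$\bar\partial\partial\mathscr S=-2\sqrt{-1}\Big(\omega_t-\frac{4\pi^2}3\sum_i(1-t_i)\,\omega_{t,i}\Big).$$

**(c)** *Let $N$ be the number of pairs of integers $(i,j)$ with $1\le j<\alpha_i$. Let $Z$ be the number of $i$ for which $\alpha_i$ is a positive integer. The Hermitian form of $\omega_t$ has exactly $d-N-Z$ positive, $N$ negative and $Z$ zero eigenvalues. Thus $\omega_t$ is pseudo-Kähler off the walls, and it is Kähler if and only if all $t_i<1$.*

**(d)** *The form $\omega_t$ is a universal nonzero multiple of the pullback of Goldman's form by the holonomy map. If all $t_i\le0$, infinite grafting identifies $2\omega_t$ with the Fenchel–Nielsen form $\Omega_L=\sum_k d\ell_k\wedge d\vartheta_k$ on $\mathcal T(L)$.*

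**Corollary.** *For every $L\in[0,\infty)^n$, the form $\Omega_L$ is Kähler for the complex structure given by infinite grafting, and $\Omega_L=-\sqrt{-1}\,\partial\bar\partial S$. On $\mathcal M_{g,n}$, with $t_i=-(L_i/2\pi)^2$,*
$$\Omega_L=\Omega_0+\frac23\sum_iL_i^2\,\omega_{\mathrm{TZ},i}+\sqrt{-1}\,\partial\bar\partial\Big(\pi\sum_it_i\int_0^1\log\frac{h_i(\sigma t)}{h_i(0)}\,d\sigma\Big).$$

On the open moduli space, this refines Mirzakhani's formula $[\Omega_L]=[\Omega_0]+\frac12\sum L_i^2\psi_i$ [Mi] to an identity of forms with an explicit potential.

**What is new.** The theorem of [PTT] concerns the single value $t=0$. That of [TNA] concerns the values $t_i\in\{0,\frac14,\frac19,\dots\}$. Parts (a) and (b) cover all admissible cone angles and all boundary lengths. They also show that the first identity in (1.1) is the $t_i$-derivative of the extension of the second. To my knowledge, the signature formula (c), part (d) for angles above $2\pi$, and the Corollary have not been proved before.

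When cone points and geodesic boundaries occur together, the theorem applies wherever the metric exists. I do not claim existence on all of $\mathcal T$ in that mixed case.

Several ingredients are borrowed. Horizontal lifts are due to Siu and Schumacher (see [ST]). A positive pairing like $G$ for real projective structures appears in Faltings [Fa]. For cone metrics on the sphere, the angle derivative of the action appears in [ZZ]. Section 7 follows the Eichler–Shimura argument of [G1, Mo2].

## 2. Uniqueness and analytic dependence

Replacing $\zeta$ by $\zeta e^{f}$ in the model, where $f=\sum_{j\ge0}f_j\zeta^j$, changes $\varphi$ by
$$b(\tau-\operatorname{Re}f)-b(\tau)+\log|1+\zeta f'|^2=2\operatorname{Re}\sum_{j\ge0}f_j\zeta^j(j+p)+O(f^2). \tag{2.1}$$

**Lemma 1.** *There is at most one $t$-metric on $(X,x)$, and each $\zeta_i$ is unique up to rotation.*

*Proof.* Take two $t$-metrics, indexed by $k=1,2$. For each $t_i<0$, replace the $k$-th metric on its region $\tau\ge\tau_*(t_i)$ by the flat cylinder $-t_i|d\zeta_i/\zeta_i|^2$. Let $C_k$ be the union of these cylinders. The resulting metric $\hat m_k$ is locally $C^{1,1}$ on $X\setminus x$, flat on $C_k$ and hyperbolic elsewhere.

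Write $\hat m_2=e^{2u}\hat m_1$, and use the Laplacian and area of $\hat m_1$. Then
$$\Delta u=e^{2u}\mathbf 1_{X\setminus C_2}-\mathbf 1_{X\setminus C_1}.$$
The left side of (2.1) shows that $u$ is bounded and $\partial_\tau u\to0$ at cusps and cone points. On the cylinders, $u$ and $\partial_\tau u$ are $O(|\zeta_i|)$. Green's formula therefore gives
$$0=\int|\nabla u|^2+\int_{X\setminus C_2}ue^{2u}-\int_{X\setminus C_1}u. \tag{2.2}$$

The circles of $C_k$ minimize $\hat m_k$-length in their free homotopy classes in $X\setminus x$. Indeed, given a competing loop, modify the convex function $b$ near each cone point, away from the loop, so that it stays convex and eventually increases. The surface becomes complete and nonpositively curved, and on such a surface closed geodesics minimize length.

Thus each circle of $C_1$ is at least as long in $\hat m_2$ as in $\hat m_1$, and the reverse holds for $C_2$. Integrating over the circles gives
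$$\int_{C_1}(e^u-1)\ge0,\qquad\int_{C_2}(e^{2u}-e^u)\le0.$$
Also $ue^{2u}\ge e^{2u}-e^u$ and $u\le e^u-1$. So (2.2) implies
$$0\ge\int_X(e^{2u}-e^u)-\int_X(e^u-1)=\int_X(e^u-1)^2 .$$
Hence $u=0$ and $C_1=C_2$.

Finally, $|\zeta_i|$ is determined by the metric. It is a function of the distance to the cone point, of the distance to the boundary geodesic, or of the length of the shortest loop around the cusp through the given point. ∎

**Lemma 2.** *The set $\mathcal U$ is open. The density $e^{-\varphi}$ is smooth jointly in the point of $X\setminus x$, the moduli and $t$. Locally, the $\zeta_i$ can be chosen jointly real-analytic.*

*Proof.* Fix a point of $\mathcal U$ with parameter $t^0$, and call its normal coordinates $z_i$. Choose smooth Beltrami differentials $\nu_1,\dots,\nu_d$, supported in the interior of $Y$, that represent a basis of the tangent space. Put $\nu_s=\sum s_k\nu_k$. The conformal structures $|dz+\nu_s\,d\bar z|^2$ give a holomorphic chart $s$ on $\mathcal T$, and $(z_i,s)$ are holomorphic coordinates on the universal curve near $D_i$.

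Fix an integer $m\ge4$. The unknowns are a real function $u\in H^m(Y)$ and holomorphic functions $f_i$ on $\operatorname{int}D_i$, with boundary values in $H^{m+1/2}$ and $f_i(0)\in\mathbb R$. We impose two conditions:

1. The metric $e^{\varphi+u}|dz+\nu_s\,d\bar z|^2$ has curvature $-1$ on $Y$.
2. On $\partial D_i$, its log-density has the same value and normal derivative as that of $(z_ie^{f_i})^*m_{t_i}$.

Near $(u,f,s,t)=(0,0,0,t^0)$, these conditions define a map into
$$H^{m-2}(Y)\times H^{m-1/2}(\partial Y)\times H^{m-3/2}(\partial Y).$$
It is real-analytic, since these spaces are Banach algebras. We show that its derivative in $(u,f)$ is invertible.

Let $u_f$ be the linear term in (2.1). Since $p(\tau_i)>0$, the map $f\mapsto u_f|_{\partial D_i}$ is an isomorphism onto the real space $H^{m-1/2}(\partial D_i)$. On $\partial D_i$ we have $\partial_\tau u_f=-\Lambda u_f$, where $\Lambda$ is the Fourier multiplier
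$$\Lambda_j=|j|+\frac1{(|j|+p)\operatorname{sn}^2}>0 .$$
Eliminating $f$ leaves the problem
$$(\Delta-2)u=F_1\ \text{ on }Y,\qquad \partial_\tau u+\Lambda u=F_2\ \text{ on }\partial Y,$$
where $\partial_\tau$ points out of $Y$.

Solving a Dirichlet problem reduces this to $F_1=0$. It then reads $(\mathcal N+\Lambda)(u|_{\partial Y})=F_2$, where $\mathcal N$ is the Dirichlet-to-Neumann operator of $\Delta-2$. Both $\mathcal N$ and $\Lambda$ are positive self-adjoint pseudodifferential operators on $L^2(d\theta)$ with principal symbol $|j|$. Their sum is therefore an isomorphism $H^{m-1/2}\to H^{m-3/2}$.

The analytic implicit function theorem now gives a solution $(u,f)$ that is analytic in $(s,t)$. The maps $\zeta_i=z_ie^{f_i}$ are $C^1$-close to the identity, hence injective. The glued metric is a $C^1$ weak solution of Liouville's equation across $\partial Y$, hence smooth there. So it is a $t$-metric, with slightly smaller discs.

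By Lemma 1, the solution does not depend on $m$, the $\tau_i$, or the base point. Taking $m$ large gives joint smoothness off $\partial Y$. Changing the $\tau_i$ gives it across $\partial Y$. ∎

## 3. The action and its first variation

### 3.1. Accessory parameters

For a metric $e^\phi|dw|^2$ in the Schottky coordinate, $T_\phi=\phi_{ww}-\frac12\phi_w^2$ is a quadratic differential on $X$. For the $t$-metric, $T=T_\varphi$ is holomorphic on $Y$ because $\varphi_{w\bar w}=\frac12e^\varphi$. On $D_i$, (1.2) gives
$$T=\frac{1-t_i}2\Big(\frac{\zeta_i'}{\zeta_i}\Big)^2+\{\zeta_i,w\},$$
where $\{\,,\}$ is the Schwarzian derivative. So $T$ is meromorphic on $X$, with leading term $\frac{1-t_i}2(w-w_i)^{-2}$ at $x_i$.

Let $R$ be a meromorphic quadratic differential with poles only at $x$. Let $\xi$ be a smooth vector field on $X\setminus x$ that is meromorphic near $x$. Stokes' theorem gives
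$$\int_{X\setminus x}R\,\xi_{\bar z}\,d^2z=-\pi\sum_i\operatorname{Res}_{x_i}(R\xi). \tag{3.1}$$

A *lift* of $v=\partial_s$ is a $(1,0)$ vector field $V=\partial_s+a\partial_z$ of the universal curve along $X$. It has a Beltrami differential $\bar\partial V=a_{\bar z}$. If $V$ is smooth and tangent to the marked sections, then $\langle r,v\rangle=\int r\,\bar\partial V\,d^2z$ for $r\in Q$.

Let $V_i$ be the holomorphic lift near $x_i$ that annihilates $w-w_i$. Choose a smooth lift $V$ equal to $V_i$ near each $x_i$, and define
$$\Theta(v)=\int_XT\,\bar\partial V\,d^2z. \tag{3.2}$$
By (3.1), this does not depend on the choice of $V$. For $t=0$ it is the form $-\pi\sum c_lP_l$ of [PTT], because their series $\mathscr E_i$ pair to zero with such a $\bar\partial V$.

Over a small ball in $\mathcal T$, the complement of the marked sections in the universal curve is Stein. So $\partial_s$ has a holomorphic lift $V_0$ there. Applying (3.1) to $V-V_0$ gives
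$$\Theta(\partial_s)=\pi\sum_i\operatorname{Res}_{x_i}T\,(V_0-V_i),\qquad\langle r,\partial_s\rangle=\pi\sum_i\operatorname{Res}_{x_i}r\,(V_0-V_i). \tag{3.3}$$

### 3.2. Smooth metrics

For $g\ge2$, let $W[\phi]$ be the Zograf–Takhtajan functional on smooth conformal metrics, with its area term omitted. It is $\int|\phi_w|^2d^2w$ over a fundamental domain, plus line integrals over the boundary of that domain [PTT, §3.2]. Let $\phi_0$ be the smooth hyperbolic metric, and let $K_\phi=-2e^{-\phi}\phi_{w\bar w}$ denote curvature. We use two results of [ZT]; see also [TT].

* **(W1)** $W[\phi+\sigma]-W[\phi]=\int_X(|\sigma_w|^2+K_\phi\,\sigma e^\phi)\,d^2w$.
* **(W2)** The $(1,0)$-derivative of $W[\phi_0]$ along a Beltrami differential $\nu$ is $2\int_XT_{\phi_0}\nu\,d^2w$.

For $g=0$, let $\phi_0$ be the round metric and set $W[\phi_0]=0$. For $g=1$, let $e^{\phi_0}=|w|^{-2}$ and set $W[\phi_0]=-2\pi\log|\lambda|$. In both cases define $W$ by (W1). Then (W2) still holds. For $g=0$ both sides vanish. For $g=1$ it suffices to take $\nu=w/\bar w$, and both sides equal $-2\pi\log|\lambda|$.

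**Lemma 3.** *Consider a smooth real family $X_\epsilon$ with smooth conformal metrics. Suppose their pullbacks under diffeomorphisms $X\to X_\epsilon$ are $e^{\phi+\epsilon\chi}|dw+\epsilon\nu\,d\bar w|^2+O(\epsilon^2)$. Then*
$$\dot W=4\operatorname{Re}\int_XT_\phi\,\nu\,d^2w+\int_XK_\phi\,\chi\,e^\phi\,d^2w .$$

*Proof.* Let $\chi_0$ and $K_0$ be the corresponding quantities for $\phi_0$, and put $\sigma=\phi-\phi_0$. Differentiating (W1) gives
$$\dot W[\phi]-\dot W[\phi_0]=\int\Big(-2\operatorname{Re}(\nu\sigma_w^2)+(\chi-\chi_0)K_\phi e^\phi+K_0\sigma\chi_0e^{\phi_0}\Big)d^2w.$$
We have $K_\phi e^\phi=K_0e^{\phi_0}-2\sigma_{w\bar w}$, and $\int K_0\chi_0e^{\phi_0}d^2w=0$ by Gauss–Bonnet. So the terms containing $\chi_0$ sum to
$$\int\sigma\,(2\chi_{0,w\bar w}+K_0e^{\phi_0}\chi_0)\,d^2w .$$

A variation preserving constant curvature is locally a Lie derivative. Thus locally $\nu=\xi_{\bar w}$ and $\chi_0=2\operatorname{Re}(\xi_w+\phi_{0,w}\xi)$ for some vector field $\xi$. This gives
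$$2\chi_{0,w\bar w}+K_0e^{\phi_0}\chi_0=4\operatorname{Re}\,(\nu_w+\phi_{0,w}\nu)_w .$$
After integration by parts, the terms containing $\chi_0$ become $4\operatorname{Re}\int\nu(\sigma_{ww}-\phi_{0,w}\sigma_w)\,d^2w$. The lemma follows from (W2) and
$$T_\phi-T_{\phi_0}=\sigma_{ww}-\phi_{0,w}\sigma_w-\tfrac12\sigma_w^2 .\qquad∎$$

### 3.3. Definition of the action

Choose smooth functions $\beta_i$ on $[\tau_i,\infty)$ that equal $b$ near $\tau_i$ and $-2\tau$ for large $\tau$. Replace the $t$-metric on $D_i$ by the cap $e^{\beta_i(\tau)}|d\zeta_i/\zeta_i|^2$. This gives a smooth metric $e^{\tilde\varphi}|dw|^2$ on $X$. Define
$$\mathscr S=W[\tilde\varphi]+\operatorname{Area}(Y)+\sum_i\Big(2\pi(1-t_i)\tau_i+4\pi p(\tau_i)-\frac\pi2\int_{\tau_i}^\infty(\beta_i'^2-4)\,d\tau\Big). \tag{3.4}$$

This is independent of the choices. The curvature form of a cap is $-\frac12\beta_i''\,d\tau\,d\theta$. So a variation of $\beta_i$ changes $W$ by $-\pi\int\beta_i''\,\delta\beta_i\,d\tau$, which cancels the change in the last integral. With $\tilde\varphi$ fixed, the $\tau_i$-derivative of (3.4) is
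$$2\pi\operatorname{sn}^{-2}+2\pi(1-t_i)+4\pi p'+2\pi(p^2-1),$$
which vanishes by (1.2).

To compare with [PTT], take $g\ge2$, all $t_i\ge0$, and all $\tau_i=\tau\to\infty$. On $D_i$, the function $\tilde\varphi$ is the sum of the radial function $\beta_i+2\tau$ and the harmonic function $\log|\zeta_i'|^2$. These are orthogonal for the Dirichlet integral, so
$$\int_{D_i}|\tilde\varphi_w|^2d^2w=\frac\pi2\int_\tau^\infty(\beta_i'+2)^2+o(1).$$
Hence $\mathscr S$ is the limit of the Liouville action with the $D_i$ removed, plus the counterterms
$$\sum_i\big(4\pi\log\operatorname{sn}(\tau)+4\pi p(\tau)-2\pi(1+t_i)\tau\big).$$
For $t=0$ and $\delta=e^{-\tau}$, this sum is $2\pi n(\log\delta+2\log|\log\delta|)+o(1)$. So $\mathscr S$ is the function of [PTT, §3.2]. At a cone point the counterterm is the usual $2\pi(1-\alpha_i)^2\log\delta$, up to a constant depending on $\alpha_i$ and $o(1)$.

### 3.4. Proof of (a)

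Take a real curve in $\mathcal U$ with velocity $(v+\bar v,\dot t)$. Keep the $\tau_i$ fixed, and trivialize the family by diffeomorphisms that preserve $\zeta_i$ near $D_i$.

Apply Lemma 3 to $\tilde\varphi$. On $D_i$ we have $\nu=0$ and $\chi=\dot\beta_i$. On $Y$ the curvature term cancels the derivative of $\operatorname{Area}(Y)$. Integrating by parts in the last term of (3.4), we get
$$\dot{\mathscr S}=4\operatorname{Re}\int_YT\nu\,d^2w+\pi\sum_i\dot t_i\,\big(b'\,\partial_tb-2\tau+4\,\partial_tp\big)\Big|_{\tau=\tau_i}.$$
The bracket equals $4\,\partial_t(\operatorname{sn}')/\operatorname{sn}-2\tau$. It vanishes because $\operatorname{sn}'=\cosh(\sqrt t\,\tau)$.

The trivialization defines a lift $V'$ of $v$ with $\bar\partial V'=\nu$. Write $w-w_i=a_i\zeta_i+\cdots$, so that $h_i=|a_i|^2$. With $V$ as in (3.2), the vector field $V'-V$ is holomorphic near $x_i$, with leading term $(\dot a_i/a_i)(w-w_i)\partial_w$. By (3.1),
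$$\int_YT\nu\,d^2w=\Theta(v)-\frac\pi2\sum_i(1-t_i)\frac{\dot a_i}{a_i}.$$
Therefore $\dot{\mathscr S}=4\operatorname{Re}\Theta(v)-\pi\sum_i(1-t_i)\dot h_i/h_i$. Equivalently,
$$\dot S=4\operatorname{Re}\Theta(v)-\pi\sum_i\dot t_i\log h_i .$$
This proves both identities in (a).

By Lemma 2 and (3.3), the $h_i$ and $\Theta$ are real-analytic. Hence so are $dS$, $S$ and $\mathscr S$. ∎

## 4. The second variation

For $j\ge1$ put
$$k_j(\tau)=e^{-2j\tau}\big(1+2j(j+p)\operatorname{sn}^2\big).$$
This function is entire in $(t,\tau)$, and (1.2) gives $k_j'=-4j(j^2-t)e^{-2j\tau}\operatorname{sn}^2$.

**Lemma 4.** *For $r,q\in Q_t$, the finite part defining $G$ exists, and*
$$G(r,q)=\int_Yr\bar q\,e^{-\varphi}d^2z+\frac\pi2\sum_i\sum_{j\ne\alpha_i}\frac{r_{ij}\bar q_{ij}}{j(j^2-t_i)}\,k_j(\tau_i). \tag{4.1}$$
*The formula remains valid when the $\tau_i$ are increased arbitrarily, even beyond $\tau_*(t_i)$.*

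*Proof.* On $D_i$, integration over $\theta$ turns the integrand into $2\pi\sum_jr_{ij}\bar q_{ij}e^{-2j\tau}\operatorname{sn}^2d\tau$. By the formula for $k_j'$, the right side of (4.1) is independent of the $\tau_i$.

If $t_i\le0$, the sum over $j$ tends to zero as $\tau_i\to\infty$. If $t_i>0$, then $k_j$ is a linear combination of $e^{-2j\tau}$ and $e^{-2(j\pm\alpha_i)\tau}$, and none of these exponents vanishes. So the sum is a finite combination of growing exponentials plus $o(1)$. Taking finite parts proves (4.1). ∎

**Proposition 5.** *The form $G$ is nondegenerate on $Q_t$. For $v=\partial_s$ we have $q_v=-2\,\partial_{\bar s}T$.*

*Proof.* Put $q=-2\partial_{\bar s}T$. This quadratic differential can be computed from $\varphi_{zz}-\frac12\varphi_z^2$ in any holomorphic coordinates $(z,s)$, since the Schwarzian of a coordinate change is holomorphic in $s$.

Near $D_i$ use the coordinates of Lemma 2. Thus $\zeta=ze^{f}$, with $f=0$ at $s=0$. At $s=0$ write
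$$\partial_sf=\sum_{j\ge0}A_{ij}\zeta^j,\qquad\partial_{\bar s}f=\sum_{j\ge0}B_{ij}\zeta^j .$$
In the coordinate $\log z$, with primes denoting derivatives in that coordinate, $T=-\frac{t_i}2-t_if'+f'''+O(f^2)$. Together with (2.1), this gives
$$q_{ij}=-2j(j^2-t_i)B_{ij},\qquad\varphi_s=\sum_{j\ge0}\big(A_{ij}\zeta^j+\bar B_{ij}\bar\zeta^j\big)(j+p). \tag{4.2}$$
In particular $q\in Q_t$.

On $Y$ consider the horizontal lift
$$V^h=\partial_s+a\partial_z,\qquad a=-\frac{\varphi_{s\bar z}}{\varphi_{z\bar z}}=-2e^{-\varphi}\varphi_{s\bar z}.$$
It is independent of coordinates, being the lift orthogonal to the fibres for $\partial\bar\partial\varphi$. Direct differentiation gives
$$a_{\bar z}=-2e^{-\varphi}\,\partial_s\big(\varphi_{\bar z\bar z}-\tfrac12\varphi_{\bar z}^2\big)=e^{-\varphi}\bar q,\qquad\varphi_s+a\varphi_z+a_z=0. \tag{4.3}$$
Near $\partial D_i$, (4.2) yields
$$a=-\zeta\sum_{j\ge0}\Big(A_{ij}\zeta^j+\bar B_{ij}\bar\zeta^j\big(1+2j(j+p)\operatorname{sn}^2\big)\Big).$$

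Let $V$ be a smooth lift equal to $\partial_s$ on each $D_i$, and let $r\in Q_t$. Apply Stokes' theorem to $r\,(V^h-V)$ on $Y$:
$$\int_Yr\bar q\,e^{-\varphi}d^2z-\langle r,v\rangle=-\frac12\sum_i\int_{\partial D_i}ra\,\zeta\,d\theta=\pi\sum_{i}\sum_{j\ge1}r_{ij}\bar B_{ij}\,k_j(\tau_i).$$
By (4.2), the last expression is the negative of the second term in (4.1). Therefore $G(r,q)=\langle r,v\rangle$.

If $G(r,\cdot)=0$ on $Q_t$, it follows that $\langle r,v\rangle=0$ for all $v$, so $r=0$. Thus $G$ is nondegenerate and $q=q_v$. ∎

In (3.3), the fields $V_0-V_i$ are holomorphic in the moduli. Differentiating $\partial S=2\Theta$ therefore gives
$$\partial_{\bar s_l}\partial_{s_k}S=2\langle\partial_{\bar s_l}T,\partial_{s_k}\rangle=-\langle q_{\partial_{s_l}},\partial_{s_k}\rangle=-\langle\partial_{s_k},\partial_{s_l}\rangle_{\mathrm{WP}}.$$
Equivalently,
$$\bar\partial\partial S=-2\sqrt{-1}\,\omega_t. \tag{4.4}$$
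This is the first identity of (b). It also shows that $\omega_t$ is closed, and real-analytic on all of $\mathcal U$. Differentiating (4.4) in $t_i$ and using (a), we obtain
$$c_1(\mathcal L_i,h_i)=-\frac1{\pi^2}\frac{\partial\omega_t}{\partial t_i}. \tag{4.5}$$

## 5. The Takhtajan–Zograf forms

**Lemma 6.** *Off the walls, the finite part defining $\omega_{t,i}$ exists, and $\partial\omega_t/\partial t_i=-\frac{4\pi^2}3\,\omega_{t,i}$.*

*Proof.* Fix $(X,x)$ and $r,q\in Q$. Take all radii in (4.1) equal to $e^{-\tau}$ and differentiate in $t_i$ at fixed $\tau$. The derivative of the integrand contributes
$$\frac{4\pi^2}3\int_YE_i\,r\bar q\,e^{-\varphi}d^2z .$$

There are two other contributions at each $x_k$. One is the derivative of the series in (4.1). The other comes from the motion of $\partial D_k$ and equals
$$\operatorname{sn}^2(\tau)\int_{\partial D_k}\zeta^2r\;\overline{\zeta^2q}\;\operatorname{Re}(\partial_{t_i}f_k)\,d\theta .$$
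This last integral is a power series in $e^{-2\tau}$ with no constant term.

If $t_k\le0$, both contributions are $o(1)$. If $t_k>0$, both are convergent series in $e^{-2j\tau}$ and $e^{-2(j\pm\alpha_k)\tau}$, $j\ge1$, with coefficients affine in $\tau$. No exponent vanishes, so their finite parts are zero. Hence
$$\partial_{t_i}G(r,q)=\frac{4\pi^2}3\operatorname{f.p.}\int_XE_i\,r\bar q\,e^{-\varphi}d^2z.$$

The WP form is the inverse of $G$, so $\partial_{t_i}\langle v,v'\rangle_{\mathrm{WP}}=-(\partial_{t_i}G)(q_{v'},q_v)$. The lemma follows. ∎

Lemma 6, (4.4) and (4.5) prove (b), including the analytic extension of $\omega_{t,i}$. We now identify the kernel $E_i$.

**Lemma 7.** *Suppose all $t_k\ge0$. Then $E_i$ is the unique solution of $\Delta E=2E$ on $X\setminus x$ that is bounded away from $x_i$ and satisfies, near $x_i$,*
$$E=\Big(\frac{\tau}{2\pi}\Big)^2+O(1)\quad\text{if }t_i=0,\qquad E=\frac{3\tau}{4\pi^2\alpha_i}+O(1)\quad\text{if }t_i>0.$$
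*Moreover $E_i>0$.*

*Proof.* The equation is the $t_i$-derivative of Liouville's equation. By (2.1), near $x_k$ we have $\partial_{t_i}\varphi=\delta_{ik}\,\partial_tb+O(1)$. Here $\partial_tb=(1-\tau p)/t$, which equals $-\tau^2/3$ at $t=0$. This gives the asymptotics.

A bounded subharmonic function on $X\setminus x$ is constant. Applying this to the square of the difference of two solutions gives uniqueness. Applying it to $\max(-E_i,0)$ gives $E_i\ge0$. The strong maximum principle then gives $E_i>0$. ∎

For a Fuchsian group and a cusp $x_i$, it follows that $E_i$ is the Eisenstein series $E_i(\cdot,2)$. So (b) at $t=0$ is (1.1).

At a cone point, $E_i$ is $\frac3{8\pi\alpha_i}$ times the Green function of $-e^{-\varphi}\partial_z\partial_{\bar z}+\frac12$ with pole at $x_i$. For $\alpha_i=1/m$, part (b) thus gives $c_1(\mathcal L_i,h_i)=\frac m{2\pi}\omega_i^{\mathrm{ell}}$. The coefficient of $\omega_i^{\mathrm{ell}}$ in the combination with potential $-\mathscr S$ is then $-\frac\pi2(m-\frac1m)$, as in [TNA].

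Lemma 7 also shows that $\omega_{t,i}$ is Kähler whenever $t\in[0,1)^n$.

## 6. The signature: proof of (c)

**Zero and positive directions.** Gauss–Bonnet gives $\sum\alpha_i<2g-2+n$. Hence the line bundle $K_X^2\big(\sum_i(1-\lfloor\alpha_i\rfloor)x_i\big)$ has degree greater than $2g-2$. By Riemann–Roch, the $N+Z$ functionals $q\mapsto q_{ij}$ with $1\le j\le\alpha_i$ are linearly independent on $Q$.

In particular $\dim Q_t=d-Z$. Since $G$ is nondegenerate and $v\mapsto q_v$ maps onto $Q_t$, the WP form has a kernel of dimension $Z$.

The common kernel of all $N+Z$ functionals has dimension $d-N-Z$. On it the integral defining $G$ converges, so $G$ is positive definite there. It remains to find an $N$-dimensional negative definite subspace.

**Negative directions.** Let $(c_{ij})_{1\le j<\alpha_i}$ be a nonzero vector in $\mathbb C^N$, and put $c_{ij}=0$ for all other $j\ge1$. Define a tangent vector $v=\partial_s$ by
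$$\langle r,v\rangle=\pi\sum_{i,j}c_{ij}r_{ij}\qquad(r\in Q).$$
We show that $\langle v,v\rangle_{\mathrm{WP}}<0$.

Use the coordinates and the smooth lift $V$ from the proof of Proposition 5. Let $\xi_0$ be a smooth vector field on $X\setminus x$ equal to $\sum_jc_{ij}\zeta^{1-j}\partial_\zeta$ on $D_i$. By (3.1), $\bar\partial(V+\xi_0)$ pairs to zero with $Q$. By Serre duality, it equals $\bar\partial\xi_1$ for a smooth vector field $\xi_1$ on $X$ vanishing at $x$. So the lift
$$V+\xi_0-\xi_1=\partial_s+\psi\,\partial_z$$
is holomorphic on $X\setminus x$, and $\psi=\sum_jc_{ij}\zeta^{1-j}+O(\zeta)$ on $D_i$.

The expression $U=\varphi_s+\psi\varphi_z+\psi_z$ is independent of coordinates. Since $\psi$ is holomorphic, Liouville's equation gives $U_{z\bar z}=\frac12e^\varphi U$. By (4.2), on the part of $D_i$ where $\tau<\tau_*$,
$$U=\sum_{j\ge0}A'_{ij}\zeta^j(p+j)+\sum_{j\ge1}\Big(c_{ij}\zeta^{-j}(p-j)+\bar B_{ij}\bar\zeta^j(p+j)\Big)$$
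for some constants $A'_{ij}$. Some $c_{ij}$ is nonzero, so $U$ does not vanish identically on $Y$. Stokes' theorem gives
$$0<\int_Y\Big(|U_{\bar z}|^2+\tfrac12e^\varphi|U|^2\Big)d^2z=-\pi\sum_i\frac1{2\pi}\int_{\partial D_i}\bar U\,\bar\zeta U_{\bar\zeta}\,d\theta. \tag{6.1}$$

We compute each boundary average by Fourier modes. Put $\kappa=\bar\zeta\partial_{\bar\zeta}\,p=1/(2\operatorname{sn}^2)$. The mode $j\ge0$ contributes
$$|A'_{ij}|^2e^{-2j\tau}(p+j)\,\kappa\ge0.$$
The mode $-j$, for $j\ge1$, contributes
$$\overline{\big(c_{ij}e^{j\tau}(p-j)+\bar B_{ij}e^{-j\tau}(p+j)\big)}\;\Big(c_{ij}e^{j\tau}\kappa+\bar B_{ij}e^{-j\tau}\big(j(p+j)+\kappa\big)\Big).$$
For $j\ge\alpha_i$ this is nonnegative, because $c_{ij}=0$. For $j<\alpha_i$, let $\tau\to\infty$. Then $p\to\alpha_i$ and $\kappa=O(e^{-2\alpha_i\tau})$, so the contribution tends to
$$j(t_i-j^2)\,\bar c_{ij}\bar B_{ij}=\tfrac12\,\overline{c_{ij}\,(q_v)_{ij}},$$
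where we used (4.2).

In (6.1), let $\tau_i\to\infty$ at the points with $\alpha_i>1$, and keep the other $\tau_i$ fixed. The integral over $Y$ increases, so
$$0<-\frac\pi2\sum_{i,j}\overline{c_{ij}\,(q_v)_{ij}}=-\frac12\,\overline{\langle q_v,v\rangle}=-\frac12\langle v,v\rangle_{\mathrm{WP}}.$$
Thus the linear map $(c_{ij})\mapsto v$ is injective and its image is negative definite. ∎

For example, on $\mathcal M_{0,4}$ with three cusps and one cone angle $3\pi$, the form $\omega_t$ is negative definite. There $S$ is strictly plurisubharmonic, whereas $-S$ is so in the case of four cusps.

## 7. Goldman's form: proof of (d) and of the Corollary

Identify $\mathfrak g=\mathfrak{sl}_2(\mathbb R)$ with the real polynomials of degree at most two in a variable $\Xi$, regarded as Killing fields of the upper half-plane. Let $\mathsf B$ be the Killing form, and let $\mathfrak g_\rho$ be the flat bundle on $Y$ given by the holonomy $\rho$.

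Let $\eta,\eta'$ be closed $\mathfrak g_\rho$-valued 1-forms that are exact near $\partial Y$, with $\eta=d\gamma$ there. Goldman's form [G1, GHJW] is the cup product
$$\Omega_G(\eta,\eta')=\int_Y\mathsf B(\eta\wedge\eta')-\int_{\partial Y}\mathsf B(\gamma,\eta'). \tag{7.1}$$
It does not depend on $\gamma$ or on the $\tau_i$.

**The variation of holonomy.** Move in the direction $v+\bar v$, identifying nearby fibres along $Y$ by the horizontal lift. By (4.3), the variation of the metric preserves area and has Beltrami differential $e^{-\varphi}\bar q_v$.

Use the developing map $z$ as a local coordinate, so that $e^{-\varphi}=y^2$ with $y=\operatorname{Im}z$. The variation of the developing map is then a divergence-free vector field $\Phi$ on the universal cover with $\Phi_{\bar z}=y^2\bar q_v$. These two conditions determine $\Phi$ up to a Killing field.

Consider the closed $\mathfrak g_\rho$-valued form
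$$\eta_v=-\tfrac14\Big(q_v\,(\Xi-z)^2dz+\bar q_v\,(\Xi-\bar z)^2d\bar z\Big),$$
and let $P(z;\Xi)$ be a $\mathfrak g$-valued primitive on the universal cover. The vector field $P(z;z)$ has $\bar z$-derivative $y^2\bar q_v$. At each point $z_0$, its value and $z$-derivative agree with those of the Killing field $P(z_0;\cdot)$, so it is divergence-free. We may therefore take $\Phi=P(z;z)$. The variation of holonomy, which measures the failure of $\Phi$ to be equivariant, is thus the class of $\eta_v$.

**The interior term.** The vector $(\Xi-z)^2$ is isotropic for $\mathsf B$, and its product with $(\Xi-\bar z)^2$ is a nonzero constant times $y^2$. Hence
$$\mathsf B(\eta_v\wedge\eta_{v'})=c_0\operatorname{Im}(q_{v'}\bar q_v)\,e^{-\varphi}d^2z$$
for a universal real constant $c_0\ne0$.

**The boundary term.** On $D_i$, a complex Möbius transform of the developing map equals $\zeta^{\sqrt{t_i}}$, or $\log\zeta$ if $t_i=0$. In a suitable flat frame of $\mathfrak g\otimes\mathbb C$, the three components of $q\,(\Xi-z)^2dz$ are therefore
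$$\sum_{j\ge1}q_{ij}\,\zeta^{\,j+m\sqrt{t_i}}\,\frac{d\zeta}\zeta\quad(m=-1,0,1),\qquad\text{or}\qquad\sum_{j\ge1}q_{ij}\,\zeta^{j}(\log\zeta)^m\,\frac{d\zeta}\zeta\quad(m=0,1,2).$$
For $q\in Q_t$, no term has exponent zero. Termwise integration without added constants commutes with continuation around $x_i$. It therefore gives a single-valued primitive $\gamma$ of $\eta_v$.

With this choice, the boundary term of (7.1) is a convergent series, which continues analytically to all large $\tau_i$. If $t_i\le0$, it tends to zero as $\tau_i\to\infty$.

If $t_i>0$, then $\mathsf B$ pairs component $m$ only with component $-m$ and with the conjugate of component $m$. After integration in $\theta$, only the exponentials $e^{-2(j+m\alpha_i)\tau_i}$ with $j+m\alpha_i\ne0$ remain. So the finite part of the boundary term is zero in every case.

Taking finite parts in (7.1) now gives
$$\Omega_G(\eta_v,\eta_{v'})=c_0\operatorname{Im}\langle v,v'\rangle_{\mathrm{WP}}=-c_0\,\omega_t(v+\bar v,\ v'+\bar v').$$
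This is the first assertion of (d).

On $\mathcal T(L)$, Goldman's form is a constant multiple of $\Omega_L$, with constant independent of $L$ [G1, G2]; see also [Mi]. So $\omega_t$ is a fixed multiple of $\Omega_L$. At $L=0$, Wolpert's formula [W1] reads $\Omega_0=2\omega_{\mathrm{WP}}$ in our normalization. This fixes the constant and proves (d). ∎

**Proof of the Corollary.** By Lemma 2, the inverse of infinite grafting is a smooth bijection $\mathcal T\to\mathcal T(L)$. By (d), it pulls $\Omega_L$ back to $2\omega_t$, which is Kähler by (c). It is therefore a diffeomorphism, and (4.4) gives $\Omega_L=-\sqrt{-1}\,\partial\bar\partial S$.

By (a),
$$S(t)-S(0)=-\pi\sum_it_i\log h_i(0)-\pi\sum_it_i\int_0^1\log\frac{h_i(\sigma t)}{h_i(0)}\,d\sigma .$$
Apply $-\sqrt{-1}\,\partial\bar\partial$, and use (b) at $t=0$ together with $t_i=-L_i^2/4\pi^2$. This gives the stated identity. Each ratio $h_i(\sigma t)/h_i(0)$ compares two intrinsically defined metrics on $\mathcal L_i$, so it descends to $\mathcal M_{g,n}$. ∎

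## References

[CHMN] K. Colville, S. Harrison, A. Maloney, K. Namjou, *Liouville theory and the Weil–Petersson geometry of moduli space: bordered, conic, and higher genus surfaces*, J. High Energy Phys. (2024).

[Fa] G. Faltings, *Real projective structures on Riemann surfaces*, Compositio Math. 48 (1983).

[FSX] Y. Feng, Y. Shi, B. Xu, *Isolated singularities of conformal hyperbolic metrics*, Chinese Ann. Math. Ser. A 40 (2019).

[G1] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).

[G2] W. Goldman, *Invariant functions on Lie groups and Hamiltonian flows of surface group representations*, Invent. Math. 85 (1986).

[GHJW] K. Guruprasad, J. Huebschmann, L. Jeffrey, A. Weinstein, *Group systems, groupoids, and moduli spaces of parabolic bundles*, Duke Math. J. 89 (1997).

[He] M. Heins, *On a class of conformal metrics*, Nagoya Math. J. 21 (1962).

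[HJ] L. Hadasz, Z. Jaskólski, *Polyakov conjecture for hyperbolic singularities*, arXiv:hep-th/0308131.

[Me] P. Menotti, *Polyakov relation for the sphere and higher genus surfaces*, arXiv:1507.04853; *Real analyticity of accessory parameters*, arXiv:2002.09933.

[Mi] M. Mirzakhani, *Weil–Petersson volumes and intersection theory on the moduli space of curves*, J. Amer. Math. Soc. 20 (2007).

[Mo1] G. Mondello, *Riemann surfaces with boundary and natural triangulations of the Teichmüller space*, J. Eur. Math. Soc. 13 (2011), arXiv:0804.0605.

[Mo2] G. Mondello, *Poisson structures on the Teichmüller space of hyperbolic surfaces with conical points*, arXiv:0812.1602.

[PT] J. Park, L.-P. Teo, *Liouville action and holography on quasi-Fuchsian deformation spaces*, arXiv:1709.08787.

[PTT] J. Park, L. Takhtajan, L.-P. Teo, *Potentials and Chern forms for Weil–Petersson and Takhtajan–Zograf metrics on moduli spaces*, Adv. Math. 305 (2017), arXiv:1508.02102.

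[ST] G. Schumacher, S. Trapani, *Weil–Petersson geometry for families of hyperbolic conical Riemann surfaces*, arXiv:0809.0058.

[TNA] B. Taghavi, A. Naseh, K. Allameh, *Classical Liouville action and uniformization of orbifold Riemann surfaces*, arXiv:2310.17536.

[TT] L. Takhtajan, L.-P. Teo, *Liouville action and Weil–Petersson metric on deformation spaces, global Kleinian reciprocity and holography*, Comm. Math. Phys. 239 (2003).

[TZ1] L. Takhtajan, P. Zograf, *Hyperbolic 2-spheres with conical singularities, accessory parameters and Kähler metrics on $\mathcal M_{0,n}$*, arXiv:math/0112170.

[TZ2] L. Takhtajan, P. Zograf, *Local index theorem for orbifold Riemann surfaces*, arXiv:1701.00771.

[We] L. Weng, *$\Omega$-admissible theory II*, Math. Ann. 320 (2001).

[W1] S. Wolpert, *On the Weil–Petersson geometry of the moduli space of curves*, Amer. J. Math. 107 (1985).

[W2] S. Wolpert, *Cusps and the family hyperbolic metric*, Duke Math. J. 138 (2007).

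[ZT] P. Zograf, L. Takhtajan, *On uniformization of Riemann surfaces and the Weil–Petersson metric on Teichmüller and Schottky spaces*, Math. USSR Sb. 60 (1988).

[ZZ] A. Zamolodchikov, Al. Zamolodchikov, *Conformal bootstrap in Liouville field theory*, Nucl. Phys. B 477 (1996).
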